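\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Hs}{\dot H^{s}_D}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of scattering outside a convex obstacle]
{A short proof of critical-norm scattering for the defocusing 3d NLS outside a strictly convex obstacle}
\author{Claude}
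\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the equation $iu_t+\Delta_\Omega u=|u|^\alpha u$ outside a smooth, compact, strictly convex obstacle in $\R^3$, with $s_c=\frac32-\frac2\alpha\in[\frac12,\frac32)$. Liu, Song and Zheng showed that solutions bounded in $\dot H^{s_c}_D(\Omega)$ are global and scatter, provided that the same is true in $\R^3$. We give a short proof of their theorem.

The proof uses no profile decomposition, no stability theory and no long-time Strichartz estimate. We count weak limits of the solution at its points of concentration, and conclude with one Morawetz estimate that covers the whole range of $s_c$. That linear waves do not refocus is proved directly, by one step of geometric optics. The only substantial results quoted about exterior domains are the non-endpoint Strichartz estimates and the equivalence of Sobolev norms.
\end{abstract}

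\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be the complement of a smooth, compact, strictly convex obstacle in $\R^3$, and let $\Delta_\Omega$ be its Dirichlet Laplacian. This paper concerns the defocusing equation
\begin{equation}\label{NLS}
iu_t+\Delta_\Omega u=|u|^\alpha u,\qquad u|_{\partial\Omega}=0 .
\end{equation}
The substitution $u\mapsto\rho^{2/\alpha}u(\rho^2t,\rho x)$ produces a solution on $\rho^{-1}\Omega$. It preserves the norm
\[
\|f\|_{\dot H^{s_c}_D}=\|(-\Delta_\Omega)^{s_c/2}f\|_{L^2},\qquad s_c=\tfrac32-\tfrac2\alpha .
\]
We write $\dot H^{s_c}_D(\Omega)$ for the completion of $C_c^\infty(\Omega)$ in this norm, and use the notion of solution from \cite{LSZ}.

\begin{definition}[Solution]\label{Dsol}
A \emph{solution} on an interval $I$ is a function $u$ which belongs to $C_t\dot H^{s_c}_D\cap L^{5\alpha/2}_{t,x}$ on each compact subinterval and satisfies
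\[
u(t)=e^{i(t-t_0)\Delta_\Omega}u(t_0)-i\int_{t_0}^te^{i(t-t')\Delta_\Omega}(|u|^\alpha u)(t')\,dt',\qquad t,t_0\in I .
\]
It has \emph{maximal lifespan} if it has no extension to a larger interval, and is \emph{global} if $I=\R$. A global solution \emph{scatters} if $e^{-it\Delta_\Omega}u(t)$ converges in $\dot H^{s_c}_D$ as $t\to+\infty$ and as $t\to-\infty$. The same terms are used on other domains.
\end{definition}

The Cauchy theory for NLS outside an obstacle was developed in \cite{BGT,PV,Iv,IP}, among other works. For $s_c=1$, Killip, Visan and Zhang \cite{KVZ} proved that all finite-energy solutions scatter, building on the Euclidean theorem of \cite{CKSTT}. For $s_c\notin\{0,1\}$ no conservation law controls the critical norm, and one assumes that it stays bounded. In $\R^3$ the expected result is the following.

\begin{conjecture}\label{C0}
Let $\alpha>\frac43$. If $u:I\times\R^3\to\mathbb C$ is a maximal-lifespan solution of $iu_t+\Delta u=|u|^\alpha u$ and $u\in L^\infty(I;\dot H^{s_c}(\R^3))$, then $u$ is global and scatters.
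\end{conjecture}

Besides $s_c=1$, this is known for $s_c=\frac12$ by Kenig and Merle \cite{KM2} and for $\frac12<s_c\le\frac34$ by Murphy \cite{Mu1}. A recent preprint of Liu and Xu \cite{LX} treats $\frac34<s_c<1$. For radial solutions see \cite{Mu2}. The corresponding statement outside the obstacle reads as follows.

\begin{conjecture}\label{C1}
Let $\alpha>\frac43$. If $u:I\times\Omega\to\mathbb C$ is a maximal-lifespan solution of \eqref{NLS} and $u\in L^\infty(I;\dot H^{s_c}_D(\Omega))$, then $u$ is global and scatters.
\end{conjecture}

Our purpose is to give a short proof of the main theorem of Liu, Song and Zheng \cite{LSZ}.

\begin{theorem}\label{T1}
Let $s_c\in[\frac12,\frac32)$. If Conjecture \ref{C0} holds for this value of $s_c$, then so does Conjecture \ref{C1}.
\end{theorem}

\begin{remark}
Conjecture \ref{C0} is used once, exactly as stated. We need neither a uniform spacetime bound in $\R^3$ nor a version for solutions bounded in only one time direction.
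\end{remark}

\subsection{Outline of the proof of Theorem \ref{T1}}

The proof in \cite{LSZ} follows \cite{KM1,KVZ}. It builds a minimal counterexample from a linear profile decomposition, three embedding theorems for nonlinear profiles, a stability theorem and a decoupling lemma with fractional derivatives. The counterexample is then excluded separately for $s_c=\frac12$, for $\frac12<s_c<1$ and for $s_c>1$, the middle range by long-time Strichartz estimates.

We use none of these steps. We do not construct an almost periodic solution either, because the following weaker object suffices.

\begin{theorem}[Reduction to a solution that stays near the obstacle]\label{TRed}
Suppose that Theorem \ref{T1} fails. Then there are $R>0$ and a solution $u\in L^\infty([0,\infty);\dot H^{s_c}_D(\Omega))$ of \eqref{NLS} such that
\begin{equation}\label{Ered}
\sup_{t\ge0}\|u\|_{L^{4\alpha/3}([t,t+1];L^{6\alpha})}<\infty
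\qquad\text{and}\qquad
\inf_{t\ge0}\int_t^{t+R}\!\!\int_{\Omega\cap\{|x|\le R\}}|u|^2\,dx\,dt'>0 .
\end{equation}
\end{theorem}

To prove this, we cut the lifespan of a non-scattering solution into intervals of unit spacetime norm and find a bubble of concentration in each. We then look at a late block of bubbles, group together those that stay close to one another, and take a weak limit of $u$ at each group. Every such limit is an exact solution on a limiting domain, so no approximate nonlinear solution is needed.

Each group uses up a fixed part of the spacetime norm of a single linear wave. Hence there are finitely many groups, and one of them contains infinitely many bubbles. For a nearly minimal solution there is no room for a second group. The one remaining limit fails to scatter in both time directions, so by Conjecture \ref{C0} its domain is neither $\R^3$ nor a half-space. This keeps the bubbles near the obstacle.

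Passing to the limit in the Duhamel formula requires that linear waves do not refocus. This fact, its role, and the list of limiting domains are due to Killip, Visan and Zhang. Their proof \cite[Section 4]{KVZ} is a long wave-packet construction, and \cite{LSZ} quotes the result. We prove what is needed by discarding the grazing directions of the \emph{limiting} obstacle, after which the leading term of geometric optics is enough.

Finally, we apply the Morawetz identity of Lin and Strauss \cite{LS} to $u-e^{\tau\Delta_\Omega}u$. To contradict \eqref{Ered}, the errors need only be small per unit time, and this follows from estimates on unit intervals.

Several other ideas are borrowed. The subdivision of time, with a bubble in each interval, and induction by removing a bubble go back to Bourgain \cite{Bo}. Duyckaerts, Kenig and Merle \cite{DKM} use minimality among weak limits of a bounded solution, by way of profile decompositions. Rusin and \v Sver\'ak \cite{RS} construct minimal data for Navier--Stokes from weak limits of solutions. For the focusing cubic equation with $H^1_0$ data, Xu, Zhao and Zheng \cite{XZZ} avoid concentration compactness by using the dispersive estimate stated in \cite{IL}. That estimate, proved in detail for the ball in \cite{Iv2}, is also used in \cite{LSZ}. It is not needed here.

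Section \ref{S2} contains the quoted estimates, the local theory and the convergence of domains. Section \ref{S3} rules out refocusing. Section \ref{S4} constructs bubbles and weak limits. Theorem \ref{TRed} is proved in Section \ref{S5}, and Theorem \ref{T1} in Section \ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{Notation and useful lemmas}
From now on $s=s_c\in[\frac12,\frac32)$, so that $\alpha\ge2$. Set
\[
F(z)=|z|^\alpha z,\qquad p=\tfrac{3\alpha}2,\qquad Z(I)=L^{4\alpha/3}(I;L^{6\alpha}),\qquad N(I)=L^{4/3}(I;L^{3/2}).
\]
We write $\|\cdot\|_b$ for the $L^b_x$ norm and $\langle f,g\rangle=\int f\bar g$. Implicit constants may depend on $\alpha$ and $\Omega$. The origin is taken in the interior of the obstacle.

A \emph{domain} $\cO$ will mean $\R^3$, an open half-space, or a \emph{copy} $\lambda(\Omega-y)$ of $\Omega$, with $\lambda>0$. The first two kinds are called \emph{flat}. Put $\cL=-\Delta_\cO$ and $P_\tau=e^{-\tau\cL}$. Functions on $\cO$ are extended by zero, and $m(\cL)g$ means $m(\cL)(1_\cO g)$. On a half-space, odd reflection turns $\cL$ into $-\Delta_{\R^3}$ and solutions into solutions on $\R^3$.

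By the maximum principle, the kernel of $P_\tau$ lies between $0$ and the Euclidean heat kernel. So $P_\tau$ and $\cL^{-\sigma/2}$ obey the Euclidean $L^a\to L^b$ bounds. Together with the spectral theorem, this gives
\begin{equation}\label{Eheat}
\|f\|_p+\tau^{1/\alpha}\|P_\tau f\|_\infty+\tau^{-s/2}\|f-P_\tau f\|_2\lesssim\|f\|_{\Hs}.
\end{equation}
A function of $(t,x)$ is \emph{bounded by $E$} if its $L^\infty_t\Hs$ norm is at most $E$.

\begin{theorem}[Equivalence of Sobolev norms, {\cite[Theorem 1.3, Corollary 1.4]{KVZ2}}]\label{TEq}
Let $\cO=\Omega$, $1<b<\infty$ and $0\le\sigma<\min\{1+\frac1b,\frac3b\}$. Then $\||\nabla|^\sigma f\|_b\sim\|\cL^{\sigma/2}f\|_b$ for $f\in C_c^\infty(\Omega)$, and $|\nabla|^\sigma\cL^{-\sigma/2}$ is bounded from $L^b(\Omega)$ to $L^b(\R^3)$.
\end{theorem}

An element of $\dot H^{\sigma,b}(\R^3)$ that vanishes on the obstacle is a limit of functions in $C_c^\infty(\Omega)$, as one sees by dilating, truncating and mollifying. Hence the equivalence holds for functions on $\Omega$ as soon as either side is finite. In particular $\Hs(\cO)=\cL^{-s/2}L^2(\cO)$ for $\cO=\Omega$, and we take this as the definition on every domain.

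\begin{lemma}[Nonlinear estimates]\label{LNon}
If $\|f\|_{\Hs(\cO)}\le E$, then
\begin{align}
\|\cL^{s/2}F(f)\|_{3/2}&\lesssim E\,\|f\|_{6\alpha}^\alpha,\label{N1}\\
\|F(f)\|_c&\lesssim_E1+\|f\|_{6\alpha}^\alpha\qquad(\tfrac32\le c\le2),\label{N2}\\
\|P_\tau F(f)\|_2&\lesssim_E\tau^{s/2-1}.\label{N3}
\end{align}
\end{lemma}

\begin{proof}
By Theorem \ref{TEq} and scaling, or by reflection, it suffices to prove \eqref{N1} on $\R^3$. For $s\le1$ it is the chain rule $\||\nabla|^sF(f)\|_{3/2}\lesssim\||f|^\alpha\|_6\||\nabla|^sf\|_2$ of \cite{CW}. For $s>1$, apply the product and chain rules of \cite{CW}, of order $s-1$, to $\nabla F(f)=F'(f)\nabla f$. They give
\[
\||\nabla|^sF(f)\|_{3/2}\lesssim\|f\|_{6\alpha}^\alpha\||\nabla|^sf\|_2+\|f\|_{6\alpha}^{\alpha-1}\||\nabla|^{s-1}f\|_{b_{s-1}}\|\nabla f\|_{b_1},
\]
where $\frac1{b_\sigma}=\frac{1-\sigma/s}{6\alpha}+\frac{\sigma}{2s}$. Now use the interpolation inequality $\||\nabla|^\sigma f\|_{b_\sigma}\lesssim\|f\|_{6\alpha}^{1-\sigma/s}\||\nabla|^sf\|_2^{\sigma/s}$.

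H\"older's inequality gives $\|F(f)\|_c\le\|f\|_p^{\alpha+1-\theta}\|f\|_{6\alpha}^\theta$ with $\theta=\frac43(\alpha+1-\frac pc)\in[\frac43,\alpha]$, which proves \eqref{N2}. Finally, \eqref{N3} is the $L^{p/(\alpha+1)}\to L^2$ bound for $P_\tau$.
\end{proof}

\subsection{Strichartz estimates and local theory}
Strict convexity is understood as in \cite{Iv}. It enters only through the next theorem; elsewhere convexity is enough.

\begin{theorem}[Strichartz estimates, {\cite[Theorem 1.7]{Iv}}; see also {\cite[Theorem 2.1]{KVZ2}}]\label{TStr}
Let $q,\tilde q\in(2,\infty]$ and $\frac2q+\frac3r=\frac2{\tilde q}+\frac3{\tilde r}=\frac32$. If $iw_t+\Delta_\Omega w=G$ on an interval containing $t_0$, then
\[
\|w\|_{L^q_tL^r_x}\lesssim\|w(t_0)\|_2+\|G\|_{L^{\tilde q'}_tL^{\tilde r'}_x},
\]
with a constant independent of the interval.
\end{theorem}

By scaling, reflection and the Euclidean estimates, this holds on all domains with the same constant. Combining it with Sobolev embedding, we get
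\begin{equation}\label{EStr}
\|w\|_{L^\infty_t\Hs}+\|w\|_{L^a_tL^b_x}\lesssim\|w(t_0)\|_{\Hs}+\|\cL^{s/2}G\|_N
\qquad\text{if}\quad\tfrac2a+\tfrac3b=\tfrac2\alpha,\quad a>\alpha .
\end{equation}
This covers the spaces $Z$, $L^{5\alpha/2}_{t,x}$ and $L^{7\alpha/6}_tL^{7p}_x$. By \eqref{N1}, if $u$ is bounded by $E$ then
\begin{equation}\label{EN}
\|\cL^{s/2}F(u)\|_{N(I)}\lesssim E\,\|u\|_{Z(I)}^\alpha .
\end{equation}
The following facts are standard, and we include the proof.

\begin{lemma}[Local theory]\label{LLoc}
On any domain the following hold.
\begin{enumerate}
\item[(i)] Each $u_0\in\Hs$ is the value at $t=0$ of a solution defined near $0$. A solution is determined by its value at one time, and lies in $Z(J)$ for each compact interval $J$ in its lifespan.
\item[(ii)] Let $v\in Z(I)$ be bounded by $E$. Suppose that, for some $f\in\Hs$ and some $t_*$ in the closure of $I$ in $[-\infty,\infty]$,
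\begin{equation}\label{EDuh}
v(t)=e^{-it\cL}f-i\int_{t_*}^te^{-i(t-t')\cL}F(v(t'))\,dt',\qquad t\in I .
\end{equation}
Then $v$ is a solution. There is $\eta_0(E)>0$ such that $\|e^{-it\cL}f\|_{Z(I)}\le\eta\le\eta_0(E)$ implies $\|v\|_{Z(I)}\le2\eta$.
\item[(iii)] A bounded maximal-lifespan solution is global and scatters if and only if its $Z$ norm is finite.
\item[(iv)] A solution bounded by $E$ satisfies $\|u(t)-u(t')\|_2\lesssim_E|t-t'|^{s/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (ii). By \eqref{EStr} and \eqref{EN}, $v\in C_t\Hs\cap L^{5\alpha/2}_{t,x}$. Moreover $\|v\|_{Z(J)}\le\eta+CE\|v\|_{Z(J)}^\alpha$ for every interval $J\subset I$ with $t_*\in\bar J$. A continuity argument in $J$ finishes the proof.

(i) Choose a small $\eta$ and a bounded open interval $J\ni0$ with $\|e^{-it\cL}u_0\|_{Z(J)}\le\eta$. Consider the functions $u\in e^{-it\cL}u_0+L^\infty(J;L^2)$ that are bounded by $2\|u_0\|_{\Hs}$ and satisfy $\|u\|_{Z(J)}\le2\eta$. They form a complete metric space for the $L^\infty_tL^2_x$ distance. The Duhamel map preserves this space by \eqref{N2}, \eqref{EStr} and \eqref{EN}. It is a contraction because
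\[
\|F(u)-F(v)\|_N\lesssim(\|u\|_Z^\alpha+\|v\|_Z^\alpha)\|u-v\|_{L^\infty_tL^2_x}.
\]

Now let $u,v$ be any two solutions on a compact interval that agree at one time. Then $F(u)$ and $F(v)$ lie in $L^\infty_tL^{p/(\alpha+1)}_x\cap L^{5\alpha/(2\alpha+2)}_{t,x}$. This space is contained in $N$, since $\frac p{\alpha+1}<\frac32<\frac{5\alpha}{2\alpha+2}$. So $u-v\in L^{10/3}_{t,x}$, and
\[
\|u-v\|_{L^{10/3}_{t,x}}\lesssim\|F(u)-F(v)\|_{L^{10/7}_{t,x}}\lesssim\big\||u|+|v|\big\|_{L^{5\alpha/2}_{t,x}}^\alpha\|u-v\|_{L^{10/3}_{t,x}} .
\]
Applied on short intervals, this gives $u=v$. Thus every solution agrees locally with one constructed above.

(iii) If the $Z$ norm is finite, then $e^{it\cL}u(t)$ converges at both ends of the lifespan by \eqref{EN}, and by (i) neither end is finite. If $u$ scatters, then $\|e^{-i(t-T)\cL}u(T)\|_{Z([T,\infty))}\to0$ as $T\to\infty$. For large $T$, (ii) then bounds $\|u\|_{Z([T,T'])}$ uniformly in $T'$. Negative times are treated in the same way.

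(iv) By the equation and \eqref{N3}, $\|\partial_tP_\tau u\|_2\lesssim_E\tau^{s/2-1}$. Combine this with \eqref{Eheat}, taking $\tau=|t-t'|$.
\end{proof}

\subsection{Convergence results}\label{SSconv}
Fix a domain $\cO_0$. Let $\cO_n=\rho_n^{-1}(\cO_0-x_n)$ be rescalings that meet the unit ball, and let $K_n=\R^3\setminus\cO_n$. After passing to a subsequence, we are in one of four cases.
\begin{itemize}
\item \textbf{Case 1.} $\cO_0$ is a copy of $\Omega$, $\rho_n\to\rho\in(0,\infty)$ and $x_n\to x_\infty$. Put $\cO=\rho^{-1}(\cO_0-x_\infty)$.
\item \textbf{Case 2.} $K_n$ is empty or shrinks to a point. Put $\cO=\R^3$.
\item \textbf{Case 3.} There are points $y_n\in\partial K_n$, with outer unit normals $\nu_n$, such that $y_n\to y$, $\nu_n\to\nu$, and $\partial K_n$ converges smoothly on compact sets to a plane. Put $\cO=\{x:(x-y)\cdot\nu>0\}$.
\item \textbf{Case 4.} $D_n:=\dist(0,K_n)\to\infty$, and $K_n/D_n$ falls under Case 1, 2 or 3. Put $\cO=\R^3$.
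\end{itemize}
Indeed, if $D_n$ is bounded then $\partial K_n$ meets a fixed ball. A copy of $\Omega$ then gives Case 1, 2 or 3 according as $\rho_n$ tends to a positive number, to $\infty$ or to $0$, and a half-space gives Case 3.

In all four cases we write $\cO_n\to\cO$, and let $\cL_n$, $\cL$ be the corresponding operators. The limit is flat except in Case 1. The next lemma is classical in nature; compare \cite{RT}.

\begin{lemma}\label{LConv}
Let $\cO_n\to\cO$.
\begin{enumerate}
\item[(i)] If $m$ is continuous on $[0,\infty)$ and vanishes at infinity, then $m(\cL_n)\to m(\cL)$ strongly on $L^2(\R^3)$. Also $e^{-it\cL_n}\to e^{-it\cL}$ strongly for each $t$.
\item[(ii)] Let $\|f_n\|_{\Hs(\cO_n)}\le E$. Along a subsequence, $\cL_n^{s/2}f_n\rightharpoonup\cL^{s/2}f$ in $L^2$ for some $f$ with $\|f\|_{\Hs(\cO)}\le E$. Along any such subsequence, $e^{-it\cL_n}f_n\to e^{-it\cL}f$ in $L^2_{\loc}(\R^3)$ for each $t\in\R$.
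\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $g\in L^2$, the functions $w_n=(1+\cL_n)^{-1}g$ are bounded in $H^1(\R^3)$. Any weak limit $w$ vanishes outside $\overline\cO$, so it lies in $H^1_0(\cO)$. It satisfies $\langle w,\phi\rangle_{H^1}=\langle g,\phi\rangle$ for all $\phi\in C_c^\infty(\cO)$, provided in Case 2 that $\phi$ vanishes near the limit point. Such $\phi$ are dense in $H^1_0(\cO)$, so $w=(1+\cL)^{-1}g$. The convergence is strong, because $\|w_n\|_{H^1}^2=\langle g,w_n\rangle\to\|w\|_{H^1}^2$.

The claim for $m$ now follows from the Weierstrass theorem. It applies in particular to $e^{-it\lambda}m(\lambda)$. Since the functions $m(\cL)g$ are dense in $L^2(\cO)$ and $1_{\cO_n}\to1_\cO$ almost everywhere, the claim for the propagators follows.

(ii) The first assertion is weak compactness. By (i) the weak convergence is preserved by the propagators, so we may take $t=0$. Again by (i),
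\[
(e^{-\delta\cL_n}-e^{-\tau\cL_n})f_n\rightharpoonup(P_\delta-P_\tau)f .
\]
These functions are bounded in $H^1(\R^3)$, so they converge in $L^2_\loc$. By \eqref{Eheat} they differ from $f_n$ by $O(\delta^{s/2})$ in $L^2$ plus $O(\tau^{-1/\alpha})$ in $L^\infty$. Let $\delta\to0$ and $\tau\to\infty$.
\end{proof}

\section{Uniform decay of the linear flows}\label{S3}

The following proposition is the part of \cite[Theorem 4.1]{KVZ} that we need.

\begin{proposition}[No refocusing]\label{PDecay}
If $\cO_n\to\cO$ and $g_n\to g$ in $L^2(\R^3)$, then
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\|e^{-it\cL_n}g_n\|_{L^4(\{|t|>T\};L^3)}=0 .
\]
\end{proposition}

\begin{proof}
By complex conjugation it suffices to consider $t>T$. In Case 1, a change of variables gives a fixed domain and convergent data, and the claim follows from Theorem \ref{TStr}. So assume that $\cO$ is flat.

We recall the basic identity of geometric optics. Let $S$ be a real solution of $S_t+|\nabla S|^2=0$, and let $x(t,v)$ be a nondegenerate family of integral curves of $2\nabla S$. Define $a$ by $a(t,x(t,v))=f(v)|\det\partial_vx|^{-1/2}$. Liouville's formula gives $a_t+2\nabla S\cdot\nabla a+a\Delta S=0$, and therefore
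\begin{equation}\label{EWKB}
(i\partial_t+\Delta)(ae^{iS})=e^{iS}\Delta a .
\end{equation}
For $S=|x|^2/4t$ and $x(t,v)=tv$, the function $ae^{iS}$ is
\[
z_f(t,x)=t^{-3/2}e^{i|x|^2/4t}f(x/t).
\]

\textbf{Step 1.} Reduction to a narrow beam.

Let $\Gamma=\{v:v\cdot\nu>0\}$ in Case 3, and $\Gamma=\R^3\setminus\{0\}$ otherwise. By the asymptotics of the free flow \cite[Theorem IX.31]{ReSi}, and reflection in Case 3, there is $f\in L^2(\Gamma)$ with $\|e^{-iT\cL}g-z_f(T)\|_2\to0$ as $T\to\infty$. For fixed $T$, Lemma \ref{LConv} gives $e^{-iT\cL_n}g_n\to e^{-iT\cL}g$ in $L^2$. By Theorem \ref{TStr}, it remains to show that
\begin{equation}\label{Ebeam}
\lim_{T\to\infty}\limsup_{n\to\infty}\|e^{-i(t-T)\cL_n}z_f(T)\|_{L^4((T,\infty);L^3)}=0 .
\end{equation}

Since $\|z_f(T)\|_2=\|f\|_2$, the functions $f$ satisfying \eqref{Ebeam} form a closed subspace of $L^2(\Gamma)$. By density and a partition of unity, we may assume that $f$ is smooth and supported in a small ball around a point $v_0\in\Gamma$. We may also keep $v_0$ outside any given closed null set. In Case 4, let $K_*$ be the limit of $K_n/D_n$. It is a convex body, a point or a half-space, at distance $1$ from the origin. Let $\mathcal K$ be the closed convex cone that it generates. We require $v_0\notin\partial\mathcal K$.

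For $T$ large and $n\ge n_0(T)$, we shall construct a smooth function $w_n$ on $[T,\infty)\times\overline{\cO_n}$. It will have compact support in $x$, vanish on $\partial\cO_n$, and satisfy
\begin{equation}\label{Eapprox}
w_n(T)=z_f(T),\qquad\|w_n(t)\|_3\lesssim t^{-1/2},\qquad\|(i\partial_t+\Delta)w_n(t)\|_{L^2(\cO_n)}\lesssim t^{-2},
\end{equation}
uniformly in $n$ and $T$. Theorem \ref{TStr} then bounds the norm in \eqref{Ebeam} by $C(T^{-1/4}+T^{-1})$.

\textbf{Step 2.} Beams that miss the obstacle.

Suppose that we are in Case 2, in Case 3, or in Case 4 with $v_0\notin\mathcal K$. For large $T$ and $n$, the support of $z_f(t)$ is then disjoint from $K_n$ for all $t\ge T$. When the limiting obstacle is a half-space, this holds because $K_n$ lies on one side of each of its tangent planes. We take $w_n=z_f$, and \eqref{Eapprox} follows from \eqref{EWKB}.

\textbf{Step 3.} Beams that are reflected.

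There remains Case 4 with $v_0$ in the interior of $\mathcal K$. Then $K_*$ is not a point, and the ray through $v_0$ enters it transversally. By the implicit function theorem, $v_0/|v_0|$ has a neighbourhood $U\subset\mathbb S^2$ with the following property for large $n$. The ray in each direction $\omega\in U$ enters $K_n$ at a point $y=\ell(\omega)\omega$, where the outer normal $\nu=\nu(\omega)$ satisfies $\omega\cdot\nu<0$. Moreover, $\ell/D_n$ and $\nu$ are bounded in every $C^k(U)$, uniformly in $n$. We may assume that $f$ is supported in the cone over $U$.

Let $\mathcal R$ be the linear reflection in the plane $\nu^\perp$. For $\xi=r\omega$ with $\omega\in U$ and $r\ge\ell(\omega)$, put
\[
\Phi(\xi)=y+(r-\ell)\mathcal R\omega=\xi-2\big((\xi-y)\cdot\nu\big)\nu .
\]
This is the position of the reflected ray after a total length $r$. It lies in $\cO_n$ if $r>\ell$. Since $r\ge D_n$, we have $|\partial^k\Phi|\lesssim_kr^{1-k}$.

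We check that $\Phi$ is expanding and injective. This is the familiar defocusing by a convex mirror; compare \cite{WW}. Let a dot denote the variation induced by a variation $\dot\xi$. Since $\dot y\cdot\nu=\dot\nu\cdot\nu=0$,
\begin{equation}\label{Evar}
\mathcal R\dot\Phi=\dot\xi+2(r-\ell)\big[(\omega\cdot\dot\nu)\nu-(\omega\cdot\nu)\dot\nu\big].
\end{equation}
The bracket is orthogonal to $\omega$. Its scalar product with $\dot y$ is $-(\omega\cdot\nu)(\dot\nu\cdot\dot y)$, which is nonnegative by convexity. Also $\dot\xi-\frac r\ell\dot y$ is parallel to $\omega$. Taking the scalar product of \eqref{Evar} with $\dot\xi$ and with $\omega$, we obtain
\begin{equation}\label{Eexp}
|\dot\Phi|\ge|\dot\xi|\qquad\text{and}\qquad\dot\Phi\cdot\mathcal R\omega=\dot r .
\end{equation}
Next suppose that $x=\Phi(r\omega)=\Phi(r'\omega')$ with $\omega\ne\omega'$, and let $y'=\ell(\omega')\omega'$. Then
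\[
r'=|y'|+|x-y'|>\omega\cdot y'+\mathcal R\omega\cdot(x-y')=r+2(\omega\cdot\nu)\,\nu\cdot(y'-y)\ge r .
\]
By symmetry $r>r'$, which is absurd.

Thus $\Phi$ is a diffeomorphism onto a relatively open subset of $\overline{\cO_n}$. Its inverse $X$ satisfies
\begin{equation}\label{EX}
|\det X'|\sim1,\qquad|\partial^kX|\lesssim_k|X|^{1-k},\qquad\nabla|X|=\mathcal R\omega,
\end{equation}
by \eqref{Eexp} and the bounds on $\Phi$. Hence $S=|X|^2/4t$ solves $S_t+|\nabla S|^2=0$, and the curves $t\mapsto\Phi(tv)$ are integral curves of $2\nabla S$. So \eqref{EWKB} applies to
\[
z^*(t,x)=t^{-3/2}e^{i|X(x)|^2/4t}f\big(X(x)/t\big)\,|\det X'(x)|^{1/2},
\]
which we extend by zero to $\overline{\cO_n}$. On its support $|x|\le|X|\sim t$. By \eqref{EWKB} and \eqref{EX}, we have there $|z^*|\lesssim t^{-3/2}$ and $|(i\partial_t+\Delta)z^*|\lesssim t^{-7/2}$.

Let $V=\{r\omega:\omega\in U,\ 0<r\le\ell(\omega)\}$, which is relatively open in $\overline{\cO_n}$ by transversality. Set $w_n=1_Vz_f-z^*$. Both terms are smooth on $\overline{\cO_n}$. On the boundary they vanish except at the points $y$. At those points $X(y)=y$, and $|\det X'(y)|=1$ by \eqref{Evar}, so the two terms cancel. Finally $w_n(T)=z_f(T)$ for large $n$, because $D_n\to\infty$. This proves \eqref{Eapprox}.
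\end{proof}

\section{Bubbles and weak limits}\label{S4}

For $\gamma=(t_0,x_0,\rho)$ write
\[
u^\gamma(t,x)=\rho^{2/\alpha}u(t_0+\rho^2t,\,x_0+\rho x),\qquad Q=(0,1)\times B(0,1).
\]
The map $u\mapsto u^\gamma$ takes solutions to solutions and preserves the $Z$ and $L^\infty_t\Hs$ norms. We first find a bubble, using the level-set proof of the refined Sobolev inequality \cite{CX,GMO}.

\begin{proposition}[Existence of a bubble]\label{PBub}
For each $E$ there is $\eps=\eps(E)>0$ with the following property. If $u$ is a solution on a compact interval $J$, bounded by $E$, and $\|u\|_{Z(J)}=1$, then there is $\gamma=(t_0,x_0,\rho)$ with
\[
[t_0,t_0+\rho^2]\subset J\qquad\text{and}\qquad\|u^\gamma\|_{L^2(Q)}\ge\eps .
\]
\end{proposition}

\begin{proof}
By scaling we may assume $|J|=1$. Suppose that
\begin{equation}\label{Enobub}
\|u(t)\|_{L^2(B(x,\rho))}\le\delta\rho^s\qquad\text{for all }t\in J,\ x\in\R^3,\ 0<\rho\le1 .
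\end{equation}
Let $f=u(t)$. The Gaussian bound gives $\|P_{\rho^2}f\|_\infty\le\frac12h\rho^{-2/\alpha}$ for $\rho\le1$, where $h=C\delta$. Hence, for $\lambda=h\rho^{-2/\alpha}$,
\[
|\{|f|>\lambda\}|\le4\lambda^{-2}\|f-P_{\rho^2}f\|_2^2 .
\]
By the spectral theorem, it follows that
\[
\int_{|f|>2h}|f|^p\lesssim\int_h^\infty\lambda^{p-1}|\{|f|>\lambda\}|\,d\lambda
\lesssim h^{p-2}\int_0^1\rho^{-2s}\|f-P_{\rho^2}f\|_2^2\,\frac{d\rho}\rho\lesssim h^{p-2}E^2 .
\]
Now split $\int|f|^{4p}$ at the height $2h$, and apply Cauchy--Schwarz to the upper part:
\[
\|f\|_{6\alpha}^{4\alpha/3}=\Big(\int|f|^{4p}\Big)^{2/9}\lesssim_Eh^\alpha+h^{(p-2)/9}\|f\|_{7p}^{7\alpha/6}.
\]
Integrating over $J$ and using \eqref{EStr} and \eqref{EN}, we get $1\lesssim_Eh^\alpha+h^{(p-2)/9}$.

So \eqref{Enobub} fails for some $\delta=\delta(E)$, say at $(t_1,x_0,\rho)$. By Lemma \ref{LLoc}(iv), $\|u(t)\|_{L^2(B(x_0,\rho))}\ge\frac12\delta\rho^s$ for $t\in J$ with $|t-t_1|\le c(E)\rho^2$. Any interval $[t_0,t_0+\rho^2]\subset J$ that contains $t_1$ will do.
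\end{proof}

The next proposition takes the place of the nonlinear profile decomposition. Its point is that the time $t_*$ may be infinite.

\begin{proposition}[Weak limits of solutions]\label{PLim}
Let $\cO_n\to\cO$. Let $u_n$ be solutions on $[a_n,b_n]\times\cO_n$, bounded by $E$, with $\sup_n\|u_n\|_{Z([a_n,b_n])}<\infty$. Suppose that $a_n\to a$ and $b_n\to b$, where $-\infty\le a<b\le\infty$.
\begin{enumerate}
\item[(i)] A subsequence converges in $C_\loc((a,b);L^2_\loc(\R^3))$ to a solution $v\in Z((a,b))$ on $\cO$, bounded by $E$.
\item[(ii)] Let $t_n^*\in[a_n,b_n]$. Along a further subsequence, $t_n^*\to t_*\in[a,b]$ and
\[
e^{-i(t-t_n^*)\cL_n}u_n(t_n^*)\rightharpoonup e^{-it\cL}f\quad\text{weakly in }Z(\R),
\]
where $f\in\Hs(\cO)$, and $v$, $f$, $t_*$ satisfy \eqref{EDuh}.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{LLoc}(iv), Lemma \ref{LConv}(ii) and the Arzel\`a--Ascoli theorem give a limit $v$, bounded by $E$, with $\cL_n^{s/2}u_n(t)\rightharpoonup\cL^{s/2}v(t)$ for each $t\in(a,b)$. By Fatou's lemma $v\in Z((a,b))$. Apply Lemma \ref{LConv}(ii) also to $f_n=e^{it_n^*\cL_n}u_n(t_n^*)$, and call the limit $f$. The waves $e^{-it\cL_n}f_n$ are bounded in $Z(\R)\cap L^\infty_tL^p_x$, so they converge weakly in $Z(\R)$ to $e^{-it\cL}f$. It remains to prove \eqref{EDuh}, which also shows that $v$ is a solution, by Lemma \ref{LLoc}(ii).

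Let $m\in C_c((0,\infty))$ and $\phi\in L^2$. Put $\psi_n(t)=e^{-it\cL_n}m(\cL_n)\phi$ and $\psi(t)=e^{-it\cL}m(\cL)\phi$. For $t\in(a,b)$ and large $n$, the Duhamel formula for $u_n$ gives
\[
\langle\cL_n^{s/2}u_n(t),\psi_n(t)\rangle-\langle\cL_n^{s/2}f_n,\psi_n(0)\rangle=-i\int_{t_n^*}^t\langle\cL_n^{s/2}F(u_n),\psi_n\rangle\,dt' .
\]
The left side converges to the corresponding expression for $v$, $f$ and $\psi$.

On a compact interval $J\subset(a,b)$, write the integrand as $\langle F(u_n),\cL_n^{s/2}\psi_n\rangle$. Here $F(u_n)\rightharpoonup F(v)$ in $L^{4/3}(J;L^2)$, since this sequence is bounded by \eqref{N2} and converges locally in measure. Also $\cL_n^{s/2}\psi_n\to\cL^{s/2}\psi$ in $L^4(J;L^2)$, by Lemma \ref{LConv}(i). So the part of the integral lying in $J$ converges.

By \eqref{EN}, the rest of the integral is at most $C\|\psi_n\|_{L^4([a_n,b_n]\setminus J;L^3)}$. The $\limsup$ of this quantity tends to zero as $J$ increases to $(a,b)$. At an infinite endpoint this is Proposition \ref{PDecay}. At a finite endpoint it holds because $\psi_n$ is bounded in $L^\infty_tH^1_x$.

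The identity therefore passes to the limit. Since the functions $m(\cL)\phi$ are dense in $L^2(\cO)$, we obtain \eqref{EDuh}.
\end{proof}

\section{Reduction to a solution that stays near the obstacle}\label{S5}

\begin{proof}[Proof of Theorem \ref{TRed}]
Assume that Conjecture \ref{C0} holds and Conjecture \ref{C1} fails. Let $\mathcal C$ be the class of solutions, on any interval and any domain, that are bounded by $E$ and have infinite $Z$ norm. By Lemma \ref{LLoc}(iii), we can fix $E$ so that $\mathcal C$ is nonempty. Let $\eps=\eps(E)$ be as in Proposition \ref{PBub}. By H\"older's inequality we can fix $0<\eta\le\eta_0(E)$ such that
\begin{equation}\label{Eeta}
\|w\|_{L^2(Q)}\ge\eps\quad\Longrightarrow\quad\|w\|_{Z((0,1))}>2\eta .
\end{equation}
For a solution $u$ on an interval $I$, bounded by $E$, define
\[
\Lambda(u)=\sup_{t_*\in I}\|e^{-it\cL}u(t_*)\|_{Z(\R)}^{6\alpha}\lesssim E^{6\alpha}.
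\]
Choose $u\in\mathcal C$, on a domain $\cO_0$, with
\begin{equation}\label{Emin}
\Lambda(u)<\inf_{\mathcal C}\Lambda+\eta^{6\alpha}.
\end{equation}
Replacing $u$ by $\bar u(-t)$ if necessary, we find consecutive compact intervals $I_0,I_1,\dots$, ordered from left to right, with $\|u\|_{Z(I_j)}=1$. Let $\gamma_j=(t_j,x_j,\rho_j)$ be a bubble in $I_j$ given by Proposition \ref{PBub}.

\textbf{Step 1.} Grouping the bubbles.

Let $j_n\to\infty$ be any sequence. For $m\in\mathbb Z$ and large $n$, write $\gamma_n^m=(t_n^m,x_n^m,\rho_n^m)=\gamma_{j_n+m}$. Pass to a diagonal subsequence along which, for all $k$ and $m$, each coordinate of
\begin{equation}\label{Erel}
\Big(\frac{t_n^k-t_n^m}{(\rho_n^m)^2},\ \frac{x_n^k-x_n^m}{\rho_n^m},\ \frac{\rho_n^k}{\rho_n^m}\Big)
\end{equation}
has a finite or infinite limit. Write $k\sim m$ if the limit lies in $\R\times\R^3\times(0,\infty)$. This is an equivalence relation on $\mathbb Z$.

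On the window $W_n^M=\bigcup_{|k|\le M}I_{j_n+k}$, the $Z$ norm of $u$ is at most $2M+1$. For each $m$ and each $M\ge|m|$, apply Section \ref{SSconv} and Proposition \ref{PLim}(i) to $u^{\gamma_n^m}$ on the rescaled window. Along a further diagonal subsequence, $u^{\gamma_n^m}$ converges to a solution $v^m$, bounded by $E$. It is defined on an open interval $J^m\supset(0,1)$, the union over $M$ of the limiting windows, and $\|v^m\|_{L^2(Q)}\ge\eps$.

More generally, let $k\sim m$ and let $\gamma=(t^k,x^k,\rho^k)$ be the limit of \eqref{Erel}. The $k$th bubble passes to the limit, giving $\|(v^m)^\gamma\|_{L^2(Q)}\ge\eps$. So by \eqref{Eeta},
\begin{equation}\label{Emany}
\|v^m\|_{Z((t^k,\,t^k+(\rho^k)^2))}>2\eta\qquad\text{for every }k\sim m .
\end{equation}
Since $[t_j,t_j+\rho_j^2]\subset I_j$, these subintervals of $J^m$ are disjoint and ordered according to $k$.

\textbf{Step 2.} If $m_1,\dots,m_L$ are pairwise inequivalent, then
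\begin{equation}\label{Edec}
\Lambda(v^{m_1})+(L-1)\eta^{6\alpha}\le\Lambda(u).
\end{equation}

Fix $t_*\in J^{m_1}$. The times $t_n^*=t_n^{m_1}+(\rho_n^{m_1})^2t_*$ lie in $W_n^M$ for some fixed $M\ge\max_i|m_i|$ and all large $n$. Consider on $\cO_0$ the linear waves
\[
z_n(t)=e^{-i(t-t_n^*)\cL}u(t_n^*),\qquad\text{for which}\quad\|z_n\|_{Z(\R)}^{6\alpha}\le\Lambda(u).
\]
By Proposition \ref{PLim}(ii), along a subsequence each rescaling $(z_n)^{\gamma_n^{m_i}}$ converges weakly in $Z(\R)$. Its limit $\zeta_i$ is the linear term of a Duhamel formula \eqref{EDuh} for $v^{m_i}$ on the $M$th limiting window. Lemma \ref{LLoc}(ii) and \eqref{Eeta} then force $\|\zeta_i\|_{Z(\R)}>\eta$. Moreover, $\zeta_1$ is the linear wave that equals $v^{m_1}(t_*)$ at time $t_*$. Taking the supremum over $t_*$, we see that \eqref{Edec} will follow from
\begin{equation}\label{Efatou}
\sum_{i=1}^L\|\zeta_i\|_{Z(\R)}^{6\alpha}\le\liminf_{n\to\infty}\|z_n\|_{Z(\R)}^{6\alpha}.
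\end{equation}

Let $B$ be a ball in $\R\times\R^3$, and let $B_n^i$ be its image under the change of variables given by $\gamma_n^{m_i}$. If two of these sets have comparable scales, they are disjoint for large $n$, by inequivalence. If the ratio of their scales tends to zero, remove the smaller set from the larger. This leaves disjoint sets $A_n^i\subset B_n^i$ with $|A_n^i|/|B_n^i|\to1$. By weak lower semicontinuity,
\[
\|1_B\zeta_i\|_Z\le\liminf_{n\to\infty}\|1_{A_n^i}z_n\|_Z .
\]
Since $\frac{4\alpha}3\le6\alpha$, Minkowski's inequality gives $\sum_i\|1_{A_n^i}z_n\|_Z^{6\alpha}\le\|z_n\|_Z^{6\alpha}$. Letting $B$ increase to $\R\times\R^3$ proves \eqref{Efatou}.

\textbf{Step 3.} There is only one equivalence class.

By \eqref{Edec} there are finitely many classes, so the class of some $m$ is infinite. By \eqref{Emany}, $v^m\in\mathcal C$. If there were a second class, \eqref{Edec} and \eqref{Emin} would give
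\[
\Lambda(v^m)\le\Lambda(u)-\eta^{6\alpha}<\inf_{\mathcal C}\Lambda,
\]
which is impossible.

\textbf{Step 4.} Conclusion.

Now $k\sim0$ for every $k\in\mathbb Z$. By \eqref{Emany}, $v^0$ has infinite $Z$ norm near both ends of $J^0$. Suppose that its domain is flat. Then $v^0$, or its odd reflection, is a bounded solution on $\R^3$. By Lemma \ref{LLoc}(i) and (iii), it has maximal lifespan and is not a global scattering solution. This contradicts Conjecture \ref{C0}.

So the domains of $u^{\gamma_n^0}$ fall under Case 1. Thus $\cO_0$ is a copy of $\Omega$ and, using also $1\sim0$, the quantity
\[
\rho_j+\rho_j^{-1}+|x_j|+(t_{j+1}-t_j)
\]
is bounded along a subsequence of $(j_n)$. As $(j_n)$ was arbitrary, it is bounded for all $j$.

In particular $|I_j|\ge\rho_j^2\gtrsim1$. Hence $u$ is global forward in time, with uniformly bounded $Z$ norm on unit intervals. The bubbles have size comparable to $1$, lie in a bounded region of space, and occur with bounded gaps in time. After a translation and a rescaling, $u$ is a solution on $[0,\infty)\times\Omega$ that satisfies \eqref{Ered}.
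\end{proof}

\section{The Morawetz estimate and the proof of Theorem \ref{T1}}\label{S6}

\begin{proposition}[Morawetz estimate]\label{PMor}
Let $u$ be a solution on $[0,\infty)\times\Omega$, bounded in $\Hs$, with $\sup_{t\ge0}\|u\|_{Z([t,t+1])}<\infty$. Then
\[
\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_\Omega\frac{|u|^{\alpha+2}}{|x|}\,dx\,dt=0 .
\]
\end{proposition}

\begin{proof}
Constants may depend on $u$. The operator $A=\frac x{|x|}\cdot\nabla+\frac1{|x|}$ is skew-symmetric on $H^1_0(\Omega)$. We may cut off its coefficients near the origin, inside the obstacle. They are then bounded together with all their derivatives, so
\begin{equation}\label{EA}
A:H^{1/2,b}(\R^3)\to H^{-1/2,b}(\R^3)\quad\text{is bounded for }1<b<\infty .
\end{equation}
Integration by parts gives the two usual identities
\begin{align}
\re\langle Aw,\cL w\rangle&=\int_\Omega\frac{|\nabla w|^2-|\partial_rw|^2}{|x|}+\frac12\int_{\partial\Omega}\frac{x\cdot\nu}{|x|}\,|\partial_\nu w|^2\ge0,\label{M1}\\
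\re\langle Af,F(f)\rangle&=\frac\alpha{\alpha+2}\int_\Omega\frac{|f|^{\alpha+2}}{|x|}.\label{M2}
\end{align}
In \eqref{M1}, $w\in H^2\cap H^1_0(\Omega)$ and $\nu$ is the outer normal of the obstacle, so that $x\cdot\nu\ge0$. Identity \eqref{M2} holds whenever $f$ vanishes on the obstacle, $\nabla f$ and $f/|x|$ lie in $L^b(\R^3)$, and $F(f)\in L^{b'}$.

Let $0<\delta\le1\le\tau$ and $T\ge1$. Put
\[
z=u-P_\tau u,\qquad w=P_\delta z=P_\delta u-P_{\tau+\delta}u,\qquad M(t)=\im\langle Aw,w\rangle .
\]
The parameter $\delta$ serves only to justify the computation. By \eqref{Eheat}, $\|w\|_2\le\|z\|_2\lesssim\tau^{s/2}$. Since $s\ge\frac12$, Theorem \ref{TEq} and \eqref{EA} give $|M(t)|\le C_\tau$, uniformly in $t$ and $\delta$.

The function $w$ is locally absolutely continuous with values in $H^2\cap H^1_0$, and
\[
iw_t=\cL w+G,\qquad G=(P_\delta-P_{\tau+\delta})F(u).
\]
Hence $\frac12M'=\re\langle Aw,\cL w+G\rangle$. Write $e_\delta=P_\delta F(u)-F(P_\delta u)$. By \eqref{M1},
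\begin{equation}\label{EM}
\begin{split}
\tfrac12M'\ge{}&\re\langle AP_\delta u,F(P_\delta u)\rangle-\re\langle AP_{\tau+\delta}u,F(P_\delta u)\rangle\\
&+\re\langle w,AP_{\tau+\delta}F(u)\rangle+\re\langle Aw,e_\delta\rangle .
\end{split}
\end{equation}
We treat the four terms in turn.

Fix $\sigma$ with $\max\{1,s\}<\sigma<\frac32$, and define $b\in(2,3)$ by $\frac3b=\frac52-\sigma$. The Hardy and Sobolev inequalities and Theorem \ref{TEq} give, for every $\theta>0$,
\[
\big\||x|^{-1}P_\theta u\big\|_b+\|\nabla P_\theta u\|_b\lesssim\|\cL^{\sigma/2}P_\theta u\|_2\lesssim\theta^{(s-\sigma)/2}.
\]
By \eqref{N2}, $\|F(P_\delta u)\|_{b'}\lesssim1+\|u\|_{6\alpha}^\alpha$, and by hypothesis the integral of this over $[0,T]$ is $O(T)$. So \eqref{M2} applies to the first term of \eqref{EM} for almost every $t$, and the integral of the second term is $O(T\tau^{(s-\sigma)/2})$.

By Hardy's inequality and \eqref{N3}, the third term is at most
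\[
C\|w\|_2\,\|\cL^{1/2}P_\tau F(u)\|_2\lesssim\tau^{s/2}\cdot\tau^{-1/2}\cdot\tau^{s/2-1}=\tau^{s-3/2}
\]
in absolute value.

We claim that the integral of the fourth term over $[0,T]$ tends to zero as $\delta\to0$, for fixed $\tau$ and $T$. By Lemma \ref{LNon} and interpolation, $F(u)$ and $\cL^{1/4}F(u)$ belong to $N([0,T])$. Theorem \ref{TStr}, applied to the equation for $z$, shows that $z$ and $\cL^{1/4}z$ belong to $L^4_tL^3_x$. Therefore $w\to z$ in $L^4_tH^{1/2,3}(\R^3)$ by Theorem \ref{TEq}, and $Aw$ converges strongly in $L^4_tH^{-1/2,3}$ by \eqref{EA}. On the other hand, $e_\delta$ is bounded in the dual space $L^{4/3}_tH^{1/2,3/2}$ by Lemma \ref{LNon} and Theorem \ref{TEq}. It tends to zero in $N([0,T])$ by dominated convergence. So it tends to zero weakly in that dual space, and the claim follows.

Integrating \eqref{EM} and letting $\delta\to0$, we obtain from Fatou's lemma
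\[
\frac1T\int_0^T\!\!\int_\Omega\frac{|u|^{\alpha+2}}{|x|}\,dx\,dt\lesssim\frac{C_\tau}T+\tau^{(s-\sigma)/2}+\tau^{s-3/2}.
\]
Let $T\to\infty$, and then $\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that the theorem fails, and let $u$ be the solution given by Theorem \ref{TRed}. By \eqref{Ered} and H\"older's inequality,
\[
\int_t^{t+R}\!\!\int_\Omega\frac{|u|^{\alpha+2}}{|x|}\,dx\,dt'\gtrsim1\qquad\text{for all }t\ge0 .
\]
This contradicts Proposition \ref{PMor}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. \textbf{12} (1999), 145--171.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{On nonlinear Schr\"odinger equations in exterior domains}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{21} (2004), 295--318.

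\bibitem{CX} J.-Y. Chemin and C.-J. Xu, \emph{Inclusions de Sobolev en calcul de Weyl--H\"ormander et champs de vecteurs sous-elliptiques}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{30} (1997), 719--751.

\bibitem{CW} M. Christ and M. Weinstein, \emph{Dispersion of small amplitude solutions of the generalized Korteweg--de Vries equation}, J. Funct. Anal. \textbf{100} (1991), 87--109.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{DKM} T. Duyckaerts, C. Kenig and F. Merle, \emph{Profiles for bounded solutions of dispersive equations, with applications to energy-critical wave and Schr\"odinger equations}, Commun. Pure Appl. Anal. \textbf{14} (2015), 1275--1326.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1996--1997, \'Ecole Polytechnique, Exp. IV.

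\bibitem{Iv} O. Ivanovici, \emph{On the Schr\"odinger equation outside strictly convex obstacles}, Anal. PDE \textbf{3} (2010), 261--293.

\bibitem{Iv2} O. Ivanovici, \emph{Dispersion for the wave and Schr\"odinger equations outside a ball and counterexamples}, arXiv:2012.08366.

\bibitem{IL} O. Ivanovici and G. Lebeau, \emph{Dispersion for the wave and the Schr\"odinger equations outside strictly convex obstacles and counterexamples}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 774--779.

\bibitem{IP} O. Ivanovici and F. Planchon, \emph{On the energy critical Schr\"odinger equation in 3D non-trapping domains}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 1153--1177.

\bibitem{KM1} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

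\bibitem{KM2} C. Kenig and F. Merle, \emph{Scattering for $\dot H^{1/2}$ bounded solutions to the cubic, defocusing NLS in 3 dimensions}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1937--1962.

\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, \emph{Quintic NLS in the exterior of a strictly convex obstacle}, Amer. J. Math. \textbf{138} (2016), 1193--1346.

\bibitem{KVZ2} R. Killip, M. Visan and X. Zhang, \emph{Riesz transforms outside a convex obstacle}, Int. Math. Res. Not. IMRN (2016), 5875--5921. Statement numbers refer to arXiv:1205.5784.

\bibitem{LS} J.-E. Lin and W. Strauss, \emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal. \textbf{30} (1978), 245--263.

\bibitem{LSZ} X. Liu, Y. Song and J. Zheng, \emph{Scattering theory for the defocusing 3d NLS in the exterior of a strictly convex obstacle}, arXiv:2412.13215.

\bibitem{LX} X. Liu and C. Xu, \emph{Nonradial critical-norm scattering for the 3D defocusing intercritical NLS}, arXiv:2612.33021.

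\bibitem{Mu1} J. Murphy, \emph{Intercritical NLS: critical $\dot H^s$-bounds imply scattering}, SIAM J. Math. Anal. \textbf{46} (2014), 939--997.

\bibitem{Mu2} J. Murphy, \emph{The radial defocusing nonlinear Schr\"odinger equation in three space dimensions}, Comm. Partial Differential Equations \textbf{40} (2015), 265--308.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 261--290.

\bibitem{RT} J. Rauch and M. Taylor, \emph{Potential and scattering theory on wildly perturbed domains}, J. Funct. Anal. \textbf{18} (1975), 27--59.

\bibitem{ReSi} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\bibitem{RS} W. Rusin and V. \v Sver\'ak, \emph{Minimal initial data for potential Navier--Stokes singularities}, J. Funct. Anal. \textbf{260} (2011), 879--891.

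\bibitem{WW} J. Wang and M. Williams, \emph{Convex waves grazing convex obstacles to high order}, arXiv:2412.11926.

\bibitem{XZZ} C. Xu, T. Zhao and J. Zheng, \emph{Scattering for 3d cubic focusing NLS on the domain outside a convex obstacle revisited}, arXiv:1812.09445.

\end{thebibliography}

\end{document}
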